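\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\DeclareSymbolFont{symbolsC}{U}{txsyc}{m}{n}
\DeclareMathSymbol{\sto}{\mathrel}{symbolsC}{74}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\lna}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\hlcf}{\lna{HLC^{\flat}}}
\newcommand{\hlcs}{\lna{HLC^{\sharp}}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\gA}{\mathcal{A}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\aem}{\lna{em}}
\newcommand{\atb}{\lna{t_{\Box}}}
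\newcommand{\astr}{\lna{str}}
\newcommand{\afour}{\lna{4_a}}
\newcommand{\apa}{\lna{p_a}}
\newcommand{\adi}{\lna{di}}
\newcommand{\ama}{\lna{m_a}}
\newcommand{\ala}{\lna{l_a}}
\newcommand{\awa}{\lna{w_a}}

\title{Finite Models for Flat Heyting-Lewis Logics:\\
L\"ob Axioms and a Subframe Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every extension stable logic containing flat Heyting-Lewis logic
$\hlcf$, excluded middle and the axiom $\afour$ has the finite model property.
This generalises Fine's subframe theorem and shows that the interpretability logic
\lna{ILWR} is complete and decidable. Over the intuitionistic base, we obtain strong
completeness and the finite model property for all combinations of the axioms studied
by De Groot and Litak. We also establish the finite model property for flat and sharp
preservativity logics with L\"ob-style axioms, answering a question of Litak and Visser.
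\end{abstract}

\section{Introduction}

Heyting-Lewis logics add a strict implication $\sto$ to intuitionistic logic. They
describe preservativity over arithmetical theories \cite{Iem03,IJZ05,LV18} as well as
arrows in functional programming \cite{GLP}. If excluded middle is assumed, $\sto$ can be
read as contraposed interpretability. The \emph{sharp} logics are those containing the
axiom $\adi$, which permits case distinctions to the left of $\sto$, and they have long had a
Kripke semantics. The \emph{flat} base logic $\hlcf$ omits $\adi$, as one must in order to
accommodate interpretability logics.

De Groot and Litak \cite{GL26} recently gave a relational semantics for $\hlcf$ and proved
strong completeness and the finite model property (fmp). They went on to consider the first five
axioms of Table~\ref{tab:ax}. Their results give strong completeness for the subsets of
$\{\aem,\atb,\astr,\apa\}$ and of $\{\aem,\atb,\astr,\afour\}$, and the fmp for the subsets of
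$\{\aem,\atb,\astr\}$ and for $\{\atb,\afour\}$. This leaves out, for instance, the fmp of
$\hlcf\oplus\apa$ and the completeness of $\hlcf\oplus\afour\oplus\apa$. They ask for general
results, and in particular suggest generalising Fine's theorem \cite{Fin85} that subframe logics
above \lna{K4} have the fmp.

The logics of arithmetical interest contain a L\"ob-style axiom, and for these there are gaps even on
the sharp and the classical side. Many sharp logics are known to have the fmp
\cite{Iem03,Zho03,IJZ05}, including a large family with $\apa$ obtained from classical bimodal
subframe logics \cite{GLP}. However, Litak and Visser \cite[\S\,3.2]{LV24} ask whether
$\lna{iGW^{\sharp}_a}=\hlcf\oplus\adi\oplus\awa$ and related systems are Kripke complete at all.
Classically, the fmp has been established logic by logic: for \lna{IL}, \lna{ILM} and
\lna{ILP} in \cite{JV90}, for \lna{ILW} in \cite{JV99}, and, using generalised Veltman semantics, for
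\lna{ILM_0}, \lna{ILW^*}, \lna{ILP_0} and \lna{ILR} in \cite{MPV17,MV20}. The survey
\cite[\S\,6.4]{JMMV} reports that completeness of \lna{ILWR} resisted these methods.
We know of no later solution to either problem.

This paper proves the following results.
\begin{enumerate}
\item \emph{Every} extension stable logic containing $\aem$ and $\afour$ has the fmp
(Theorem~\ref{thm:fine}). Fine's theorem is a special case, and so is the fmp of \lna{ILWR}
(Corollary~\ref{cor:il}). The statement fails if classical logic is replaced by any
weaker intermediate logic, and it fails if $\afour$ is replaced by $\Box p\to\Box\Box p$
(Section~\ref{sec:limits}).
\item Every combination of $\aem,\atb,\astr,\afour,\apa,\adi$ and $\ama$ is strongly complete
(Theorem~\ref{thm:canon}).
\item Every combination of $\aem,\atb,\astr,\afour,\apa,\adi,\ala$ and $\awa$ has the fmp and is
decidable, and Montagna's axiom $\ama$ may be added whenever $\ala$ or $\awa$ is present
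(Theorem~\ref{thm:all}). In particular, the question of Litak and Visser has a positive answer
for $\lna{iGW^{\sharp}_a}$ and for the preservativity logic \lna{iPreL^{\sharp}}
(Corollary~\ref{cor:prel}).
\end{enumerate}

Sections~\ref{sec:prelim} and~\ref{sec:sem} set up the syntax and semantics.
Section~\ref{sec:canon} refines the canonical model of \cite{GL26}. Section~\ref{sec:loeb} treats
the L\"ob-style axioms, the main tool being a modification of $\sto$ which makes a large
reduct of an algebra locally finite. Section~\ref{sec:sub} contains the subframe theorem.

\section{Flat logics and their algebras}\label{sec:prelim}

The material in this section is known \cite{LV18,LV24,GL26}. Section~\ref{sec:syntax} introduces
the logics, and Section~\ref{sec:alg} their algebras and the derivations needed later.

\subsection{Syntax and axioms}\label{sec:syntax}

The language $\Lang$ is built from countably many proposition letters using
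$\top,\bot,\wedge,\vee,\to$ and $\sto$. We put $\neg\phi:=\phi\to\bot$ and
$\Box\phi:=\top\sto\phi$.

\begin{definition}
A \emph{logic} is a set $\Lambda\subseteq\Lang$ which contains the axioms of intuitionistic logic and
\[
((p\sto q)\wedge(p\sto r))\to(p\sto(q\wedge r)),\qquad
((p\sto q)\wedge(q\sto r))\to(p\sto r),
\]
and is closed under substitution, modus ponens, and the rule leading from $\phi\to\psi$ to
$\phi\sto\psi$. The least logic is $\hlcf$, and $\Lambda\oplus\Ax$ is the least logic containing
$\Lambda\cup\Ax$. We write $\Gamma\vdash_\Lambda\phi$ if $\phi$ follows from $\Gamma\cup\Lambda$
by modus ponens.
\end{definition}

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Axiom & Formula & Sufficient condition\\
\midrule
$\aem$ & $p\vee\neg p$ & $\leq$ is equality\\
$\atb$ & $\Box p\to p$ & $x\in S[x]$\\
$\astr$ & $(p\to q)\to(p\sto q)$ & $S[x]\subseteq{\uparrow}x$\\
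$\afour$ & $p\sto\Box p$ & if $y\in U\in N(x)$ then $S[y]\subseteq U$\\
$\apa$ & $(p\sto q)\to\Box(p\sto q)$ & if $y\in S[x]$ then $N(y)\subseteq N(x)$\\
$\adi$ & $((p\sto r)\wedge(q\sto r))\to((p\vee q)\sto r)$ & each $U\in N(x)$ is of the form ${\uparrow}y$\\
$\ama$ & $(p\sto q)\to((\Box r\to p)\sto(\Box r\to q))$ & if $y\in U\in N(x)$ then some $V\in N(x)$\\
 & & \quad has $y\in V\subseteq U$ and $S[V]\subseteq S[y]$\\
$\ala$ & $(\Box p\to p)\sto p$ & as for $\afour$, with $X$ finite and $S$ irreflexive\\
$\awa$ & $((p\wedge\Box q)\sto q)\to(p\sto q)$ & (not needed)\\
\bottomrule
\end{tabular}
\caption{The axioms, with conditions on the neighbourhood systems of Definition~\ref{def:sys}.}
\label{tab:ax}
\end{table}

As in the survey \cite{Sat26}, we write $\lna{iGL^\flat_a}:=\hlcf\oplus\ala$,
$\lna{iGW^\flat_a}:=\hlcf\oplus\awa$ and $\lna{iPreL^\flat}:=\lna{iGW^\flat_a}\oplus\ama$.
Replacing $\flat$ by $\sharp$ in a name means adding $\adi$.

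\subsection{Algebraic semantics}\label{sec:alg}

\begin{definition}
A \emph{flat algebra} is a Heyting algebra with a binary operation $\sto$ satisfying
\[
(a\sto b)\wedge(a\sto c)=a\sto(b\wedge c),\qquad
(a\sto b)\wedge(b\sto c)\leq a\sto c,\qquad a\sto a=\top .
\]
It is a \emph{$\Lambda$-algebra} if each member of $\Lambda$ has value $\top$ under each valuation.
\end{definition}

The formulas valid in a flat algebra form a logic, and by the Lindenbaum-Tarski construction each
logic $\Lambda$ is complete for the $\Lambda$-algebras. We use the following facts without comment.
The operation $\sto$ is antitone in its first and monotone in its second argument, $a\leq b$ implies
$a\sto b=\top$, and
\[
a\sto b=a\sto(a\wedge b),\qquad \Box(a\to b)\leq a\sto b\leq\Box a\to\Box b .
\]

\begin{lemma}\label{lem:deriv}
The following hold over $\hlcf$.
\begin{enumerate}
\item $\astr$ is interderivable with $p\to\Box p$ and yields $\apa$, while $\afour$ yields
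$\Box p\to\Box\Box p$.
\item $\awa$ yields $\ala$, and $\ala$ yields $\afour$. Algebras validating $\ala$ satisfy
\emph{L\"ob's rule}: if $\Box a\leq a$ then $a=\top$.
\item $\ala$ together with either $\ama$ or $\apa$ yields $\awa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) is immediate from the facts above.

(2) Applying $\awa$ to $((\Box a\to a)\wedge\Box a)\sto a=\top$ gives $\ala$. Assume $\ala$ and let
$b=a\wedge\Box a$. Then $a\leq\Box b\to b$, so $a\sto b=\top$ and hence $a\sto\Box a=\top$.
If $\Box a\leq a$, then $\ala$ says that $\Box a=\top$, so $a=\top$.

(3) Let $c=(a\wedge\Box b)\sto b$ and $d=a\sto b$. Since $a\leq\Box b\to(a\wedge\Box b)$, the axiom
$\ama$ gives $c\leq a\sto(\Box b\to b)$, and then $\ala$ gives $c\leq d$. Now assume $\apa$ instead. Then
\[
c\wedge\Box(c\to d)\leq\Box d\leq\Box(\Box a\to\Box b)\leq\Box a\sto\Box b\leq a\sto(a\wedge\Box b),
\]
where the last step uses $\afour$. Composing with $c$ shows $\Box(c\to d)\leq c\to d$, so $c\leq d$
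by L\"ob's rule.
\end{proof}

\section{Relational semantics via neighbourhoods}\label{sec:sem}

We recall flat frames and describe a convenient way of building them. As a consequence, the fmp can
be established on the level of algebras.

A \emph{flat frame} \cite{GL26} is a nonempty set $W$ with a preorder $\preceq$ and a relation $R$. It
is \emph{upward-flat} if each $R[w]$ is an upset. Formulas are evaluated in its \emph{complex
algebra}, which is the Heyting algebra of upsets equipped with
\[
a\sto b=\{w\mid\text{for all }v\succeq w,\ R[v]\subseteq a\text{ implies }R[v]\subseteq b\}.
\]
A \emph{sharp frame} is a poset with a relation $R$ such that $w\leq vRu$ implies $wRu$. In its complex
algebra, $a\sto b=\{w\mid R[w]\cap a\subseteq b\}$.

We call $\Lambda$ \emph{strongly complete} if, whenever $\Gamma\nvdash_\Lambda\phi$, some world in a
model on an upward-flat frame validating $\Lambda$ satisfies $\Gamma$ but not $\phi$. It has the
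\emph{fmp} if each $\phi\notin\Lambda$ fails on a finite upward-flat frame validating $\Lambda$.

\begin{definition}\label{def:sys}
A \emph{(neighbourhood) system} $\X=(X,\leq,N)$ is a nonempty poset together with a set $N(x)$ of upsets
for each $x\in X$, such that $x\leq y$ implies $N(y)\subseteq N(x)$. Its algebra $\X^+$ is the Heyting
algebra of upsets with
\[
a\sto b=\{x\mid\text{for all }U\in N(x),\ U\subseteq a\text{ implies }U\subseteq b\}.
\]
We put $S[x]:=\bigcup N(x)$ and $S[V]:=\bigcup_{x\in V}S[x]$. Thus $x\in\Box a$ if and only if
$S[x]\subseteq a$.
\end{definition}

The next lemma is an abstract form of the segment construction of \cite{GL26}, which in turn derives
from constructive modal logic \cite{Wij90}.

\begin{lemma}\label{lem:frame}
For each system $\X$, the algebra $\X^+$ is flat and is isomorphic to the complex algebra of an
upward-flat frame. This frame is finite if $X$ is.
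\end{lemma}
\begin{proof}
The three laws are immediate. Let $W=\{(x,U)\mid x\in X,\ U\in N(x)\cup\{\emptyset\}\}$. Put
$(x,U)\preceq(y,V)$ iff $x\leq y$, and $(x,U)R(y,V)$ iff $y\in U$. The projection $\pi:W\to X$ is onto,
so $\pi^{-1}$ is an isomorphism between the lattices of upsets. Since $R[(x,U)]=\pi^{-1}(U)$, the frame
is upward-flat. Since moreover $N$ is antitone and $\emptyset$ is contained in every upset,
$\pi^{-1}$ preserves $\sto$.
\end{proof}

\begin{lemma}\label{lem:cond}
If $\X$ satisfies a condition from Table~\ref{tab:ax} at all its points, then $\X^+$ validates the
corresponding axiom.
\end{lemma}
\begin{proof}
The first six cases follow directly from the definitions. For $\ama$, let $x\in a\sto b$ and
$U\in N(x)$ with $U\subseteq\Box c\to a$. As $U$ is an upset, it suffices to show that each
$y\in U\cap\Box c$ is in $b$. The set $V$ provided by the condition satisfies
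$V\subseteq U\cap\Box c\subseteq a$, so $y\in V\subseteq b$.

For $\ala$, note that the condition for $\afour$ makes $S$ transitive. Suppose that $U\in N(x)$ is
contained in $\Box a\to a$ but not in $a$. Pick $y\in U\setminus a$ without $S$-successors in
$U\setminus a$. As $S[y]\subseteq U$, we get $y\in\Box a$ and hence $y\in a$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:finite}
Every nontrivial finite flat algebra $\gA$ is isomorphic to $\X^+$ for a finite system $\X$. If $\gA$
validates $\adi$, it is also isomorphic to the complex algebra of a finite sharp frame.
\end{proposition}
\begin{proof}
Identify the Heyting reduct of $\gA$ with the upsets of a finite poset $X$. Let $N(x)$ consist of those
upsets $U$ such that, for all $c,d\in\gA$, if $x\in c\sto d$ and $U\subseteq c$ then $U\subseteq d$. This
defines a system. It remains to find, for $x\notin a\sto b$, some $U\in N(x)$ contained in $a$ but not
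in $b$.

Take a minimal upset $U\subseteq a$ with $x\notin U\sto b$. Then $U\not\subseteq b$. If $x\in c\sto d$ and
$U\subseteq c$, then $x\in U\sto(U\cap d)$, so $x\notin(U\cap d)\sto b$, and $U\subseteq d$ by minimality.
Thus $U\in N(x)$. If $\adi$ holds, minimality makes $U$ join-irreducible, hence principal. In that case
we obtain the required sharp frame by putting $xRy$ iff ${\uparrow}y\in N(x)$.
\end{proof}

So $\Lambda$ has the fmp exactly when it is complete for its finite algebras. For a logic containing
$\adi$, this also amounts to completeness for finite sharp frames.

\section{Canonical models and strong completeness}\label{sec:canon}

We give a single construction for all axioms other than $\ala$ and $\awa$. Its neighbourhoods are
determined by theories. In this it resembles the pointed segments of \cite{GL26} and the assuring labels
used in interpretability logic (see \cite{JMMV}). In the presence of $\adi$, it reduces to the kind of
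model used in \cite{Iem03}.

Fix a consistent logic $\Lambda$. A \emph{theory} is a set of formulas closed under $\vdash_\Lambda$. It
is \emph{prime} if it omits $\bot$ and contains a disjunct of each of its disjunctions. By the Lindenbaum
lemma, a theory omitting $\psi$ extends to a prime theory omitting $\psi$.

\begin{definition}
Let $\Gamma$ be a prime theory. A theory $F$ is \emph{$\Gamma$-closed} if $\phi\sto\psi\in\Gamma$ and
$\phi\in F$ imply $\psi\in F$. We write $\Gamma\sqsubset F$ if $F$ is $\Gamma$-closed and, in case
$\adi\in\Lambda$, also prime.
\end{definition}

The set $\Gamma_\phi:=\{\psi\mid\phi\sto\psi\in\Gamma\}$ is the least $\Gamma$-closed theory containing
$\phi$. In particular, $\Gamma_\top$ is contained in every $\Gamma$-closed theory.

\begin{lemma}\label{lem:exist}
Let $\Gamma$ and $\Delta$ be prime theories.
\begin{enumerate}
\item If $\phi\sto\psi\notin\Gamma$, then $\Gamma\sqsubset F$ for some $F$ with $\phi\in F$ and $\psi\notin F$.
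\item If $F_0\subseteq\Delta$ is a $\Gamma$-closed theory, then $\Gamma\sqsubset F$ for some $F$ with
$F_0\subseteq F\subseteq\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) put $F_0=\Gamma_\phi$ and $I=\{\chi\mid\chi\to\psi\in\Lambda\}$, and for (2) put
$I=\Lang\setminus\Delta$. In both cases $I$ contains $\bot$, is closed under $\vee$ and is disjoint from
$F_0$. Zorn's lemma gives a maximal $\Gamma$-closed theory $F\supseteq F_0$ disjoint from $I$. We show
that $F$ is prime if $\adi\in\Lambda$.

Suppose that $\theta_1\vee\theta_2\in F$ and $\theta_1,\theta_2\notin F$. For each $i$, the directed union
$\bigcup_{\chi\in F}\Gamma_{\chi\wedge\theta_i}$ is a $\Gamma$-closed theory containing $F\cup\{\theta_i\}$,
so it meets $I$. Taking a conjunction and a disjunction, we find $\chi\in F$ and $\iota\in I$ such that
$(\chi\wedge\theta_i)\sto\iota\in\Gamma$ for both $i$. By $\adi$ we get
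$(\chi\wedge(\theta_1\vee\theta_2))\sto\iota\in\Gamma$. Hence $\iota\in F$, a contradiction.
\end{proof}

Let $\Sigma_0$ be a subformula-closed set containing $\top$. If both $\aem$ and $\afour$ are in $\Lambda$,
we require that $\Sigma_0=\Lang$. Put
\[
\Sigma:=\begin{cases}
\Sigma_0\cup\{\neg\psi\mid\psi\in\Sigma_0\}&\text{if }\aem\in\Lambda,\\
\Sigma_0\cup\{\Box\psi\mid\psi\in\Sigma_0\}&\text{otherwise.}
\end{cases}
\]
The \emph{trace} of a theory is its intersection with $\Sigma$.

\begin{definition}
Let $X$ be the set of traces of prime theories, ordered by inclusion. For $x\in X$, a set $G$ is
\emph{$x$-admissible} if it is the trace of a theory (of a prime theory if $\adi\in\Lambda$) and:
\begin{itemize}
\item[(A1)] if $\phi\sto\psi\in x$ and $\phi\in G$, then $\psi\in G$;
\item[(A2)] if $\astr\in\Lambda$, then $x\subseteq G$;
\item[(A3)] if $\apa\in\Lambda$, then each formula $\phi\sto\psi$ in $x$ is in $G$;
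\item[(A4)] if $\afour\in\Lambda$, then each formula $\Box\psi$ in $x$ is in $G$, and $\Box\psi\in G$ for
all $\psi\in G\cap\Sigma_0$.
\end{itemize}
Put $U_G:=\{y\in X\mid G\subseteq y\}$ and $N(x):=\{U_G\mid G\text{ is $x$-admissible}\}$. Enlarging $x$
only strengthens the conditions, so this defines a system $\X_\Sigma$. For $\psi\in\Sigma$ we write
$|\psi|:=\{x\in X\mid\psi\in x\}$.
\end{definition}

If $\Gamma\sqsubset F$, then the trace of $F$ is admissible for the trace of $\Gamma$. Indeed, (A1) and the
second half of (A4) hold because $F$ is $\Gamma$-closed. The other requirements follow from
$\Gamma_\top\subseteq F$ and Lemma~\ref{lem:deriv}(1).

\begin{lemma}\label{lem:truth}
Under the valuation $p\mapsto|p|$, each $\chi\in\Sigma_0$ has value $|\chi|$ in $\X_\Sigma^+$.
\end{lemma}
\begin{proof}
We use induction on $\chi$. The intuitionistic connectives are treated as usual. Let
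$\chi=\phi\sto\psi$. By the Lindenbaum lemma, for admissible $G$ and $\theta\in\Sigma$ we have
$U_G\subseteq|\theta|$ iff $\theta\in G$. So $\chi\in x$ implies $x\in|\phi|\sto|\psi|$ by (A1). If
$\chi\notin x$, apply Lemma~\ref{lem:exist}(1) to a prime theory with trace $x$. The trace $G$ of the
resulting theory gives a set $U_G\in N(x)$ contained in $|\phi|$ but not in $|\psi|$.
\end{proof}

\begin{lemma}\label{lem:canon}
The system $\X_\Sigma$ satisfies the condition in Table~\ref{tab:ax} for each of
$\aem,\atb,\astr,\afour,\apa,\adi$ that belongs to $\Lambda$. If $\Sigma_0=\Lang$, the same holds for $\ama$.
\end{lemma}
\begin{proof}
($\aem$) Each $x\in X$ contains exactly one of $\psi$ and $\neg\psi$ for each $\psi\in\Sigma_0$. Hence there
are no proper inclusions in $X$.

($\atb$) Let $x$ be the trace of the prime theory $\Gamma$. As $\Gamma_\top\subseteq\Gamma$,
Lemma~\ref{lem:exist}(2) gives $F\subseteq\Gamma$ with $\Gamma\sqsubset F$. Then $x\in U_{F\cap\Sigma}\in N(x)$.

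($\astr$) and ($\adi$) hold by the definition of admissibility.

($\afour$) Let $G$ be $x$-admissible, $G\subseteq y$, and let $H$ be $y$-admissible. We show $G\subseteq H$,
which gives $U_H\subseteq U_G$. If $\psi\in G\cap\Sigma_0$, then $\Box\psi\in G\subseteq y$, so $\psi\in H$ by
(A1). Every other member of $G$ is a boxed formula in $y$, and lies in $H$ by (A4).

($\apa$) Take $G,y,H$ as in the previous case. By (A3), every formula $\phi\sto\psi$ in $x$ is in $y$. By
(A2), we have $x\subseteq y$ if $\astr\in\Lambda$. Hence $H$ is $x$-admissible.

($\ama$) Here $F$ is $\Gamma$-admissible iff $\Gamma\sqsubset F$. Let $\Gamma\sqsubset F\subseteq\Delta$ with
$\Delta$ prime, and put
\[
F_0=\{\psi\mid\Box\chi\to\psi\in F\text{ for some }\Box\chi\in\Delta\}.
\]
This is a theory because $\Box$ preserves conjunctions, and it is $\Gamma$-closed by $\ama$. It contains $F$
and the boxed formulas of $\Delta$, and is contained in $\Delta$. Lemma~\ref{lem:exist}(2) gives $F'$ with
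$\Gamma\sqsubset F'$ and $F_0\subseteq F'\subseteq\Delta$. So $V:=U_{F'}$ is in $N(\Gamma)$ and
$\Delta\in V\subseteq U_F$. If $\Delta'\in V$ and $\Pi\in S[\Delta']$, then
$\Delta_\top\subseteq\Delta'_\top\subseteq\Pi$. Another application of Lemma~\ref{lem:exist}(2) shows that
$\Pi\in S[\Delta]$.
\end{proof}

\begin{theorem}\label{thm:canon}
Let $\Ax\subseteq\{\aem,\atb,\astr,\afour,\apa,\adi,\ama\}$. Then $\Lambda=\hlcf\oplus\Ax$ is strongly
complete. If $\ama\notin\Ax$ and $\{\aem,\afour\}\not\subseteq\Lambda$, then $\Lambda$ has the fmp.
\end{theorem}
\begin{proof}
For the first claim take $\Sigma_0=\Lang$. If $\Gamma\nvdash_\Lambda\phi$, some prime theory contains $\Gamma$
and omits $\phi$. Now apply Lemmas~\ref{lem:truth}, \ref{lem:canon}, \ref{lem:cond} and~\ref{lem:frame}. For the
second claim, argue in the same way with $\Sigma_0$ consisting of $\top$ and the subformulas of a given
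$\phi\notin\Lambda$.
\end{proof}

The fmp in the presence of both $\aem$ and $\afour$ will follow from Theorem~\ref{thm:fine}.

\section{The fmp for L\"ob-style extensions}\label{sec:loeb}

As in the usual completeness proof for \lna{GL}, we measure progress along the modal relation by counting
boxed formulas. Section~\ref{sec:la} builds this count into the canonical model in order to treat $\ala$.
Section~\ref{sec:wa} builds it into the operation $\sto$ itself in order to treat $\awa$ and $\ama$.

\subsection{Adding heights to the canonical model}\label{sec:la}

The sharp half of the next proposition is listed as known in \cite[\S\,3.2]{LV24}. We include it because
one proof covers both halves.

\begin{proposition}\label{prop:la}
The logics \lna{iGL^\flat_a} and \lna{iGL^\sharp_a} have the fmp.
\end{proposition}
\begin{proof}
Let $\Lambda$ be either logic, and let $\Sigma_0$ consist of $\top$ and the subformulas of a formula outside
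$\Lambda$. Take traces with respect to $\Sigma=\Sigma_0\cup\{\Box\psi\mid\psi\in\Sigma_0\}$, and let $X$ be the
set of traces of prime theories. For $G\subseteq\Sigma$, let $\beta(G)$ be the number of boxed formulas in $G$.
Call $(x,G)$ a \emph{link} if $x$ and $G$ are the traces of some $\Gamma$ and $F$ with $\Gamma\sqsubset F$. Since
$\afour\in\Lambda$, links satisfy (A1) and (A4). They also have the following property.
\begin{itemize}
\item[(a)] If $(x,G)$ is a link and $\psi\in\Sigma_0\setminus G$, then some $y\in X$ has $G\subseteq y$,
$\psi\notin y$ and $\beta(y)>\beta(x)$.
\end{itemize}
Indeed, $\Box\psi\to\psi\notin F$ by $\ala$, so some prime theory contains $F\cup\{\Box\psi\}$ and omits
$\psi$. Its trace $y$ contains the boxed formulas of $x$ by (A4). It also contains $\Box\psi$, which is not in $x$
by (A1).

Call $x\in X$ \emph{tight} if for each $\psi\in\Sigma_0\setminus x$ some $y\in X$ has $x\subseteq y$,
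$\psi\notin y$ and $\beta(y)>\beta(x)$. Let $X'$ consist of the pairs $(x,0)$ for $x\in X$ and $(x,1)$ for tight
$x$. Put $h(x,i)=2\beta(x)+i$, and let $(x,i)\leq(y,j)$ iff $x\subseteq y$ and $h(x,i)\leq h(y,j)$. By the
definition of tightness:
\begin{itemize}
\item[(b)] If $(x,i)\in X'$ and $\psi\in\Sigma_0\setminus x$, then there is $(y,0)\geq(x,i)$ with $\psi\notin y$.
\end{itemize}
We make $X'$ into a finite system by setting
\begin{align*}
U_{x,G}&=\{(y,j)\in X'\mid G\subseteq y\text{ and }h(y,j)>2\beta(x)\},\\
N(u)&=\{U_{x,G}\mid(x,G)\text{ is a link and }u\leq(x,0)\}.
\end{align*}

Interpret $p$ as $\{(x,i)\mid p\in x\}$. We claim that $\chi\in\Sigma_0$ holds at $(x,i)$ iff $\chi\in x$. By (a),
a formula $\psi\in\Sigma_0$ belongs to the first component of every member of $U_{x,G}$ iff $\psi\in G$. Hence the
induction from Lemma~\ref{lem:truth} goes through, with one change. If $\chi\notin x$ is an implication or a strict
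implication, we first use (b) to move up to a point $(y,0)$ with $\chi\notin y$. There the Lindenbaum lemma supplies
a witness $(z,0)\geq(y,0)$, or Lemma~\ref{lem:exist}(1) supplies a witness $U_{y,G}$.

It remains to check the conditions of Table~\ref{tab:ax}. The relation $S$ strictly increases $h$, so it is
irreflexive. Suppose that $u\in U_{x,G}$ and $U_{y,H}\in N(u)$, where $u\leq(y,0)$. Then $G\subseteq y$, and so
$G\subseteq H$ as in the case of $\afour$ in Lemma~\ref{lem:canon}. Also $2\beta(y)\geq h(u)>2\beta(x)$. Hence
$U_{y,H}\subseteq U_{x,G}$, and $\ala$ is valid.

Finally, suppose that $\adi\in\Lambda$ and let $(x,G)$ be a link. Then $G\in X$ and $\beta(G)\geq\beta(x)$. If the
inequality is strict, then $U_{x,G}={\uparrow}(G,0)$. Otherwise $G$ is tight by (a), and $U_{x,G}={\uparrow}(G,1)$.
\end{proof}

\subsection{Truncating strict implication}\label{sec:wa}

Fix a flat algebra $\gA$ validating $\awa$, and elements $b_1,\dots,b_n$ of $\gA$.

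\begin{definition}
For $0\leq k\leq n+1$ let
\[
r_k:=\bigvee\Big\{\bigwedge_{i\in I}\Box b_i\;\Big|\;I\subseteq\{1,\dots,n\},\ |I|>n-k\Big\},
\]
so that $\bot=r_0\leq r_1\leq\dots\leq r_{n+1}=\top$. The \emph{truncation} of $\sto$ is the operation
\[
a\sto^*b:=\bigwedge_{k=0}^{n}\big(r_k\vee((r_k\wedge a)\sto b)\big).
\]
We write $\Box^*a:=\top\sto^*a$, and $\gA^*$ for the Heyting reduct of $\gA$ equipped with $\sto^*$.
\end{definition}

Informally, $r_k$ says that fewer than $k$ of the $\Box b_i$ fail. A point where exactly $k$ of them fail keeps
only those neighbourhoods which lie inside $r_k$. Note that $a\sto b\leq a\sto^*b$ for all $a$ and $b$.

\begin{lemma}\label{lem:agree}
We have $a\sto^*b_i=a\sto b_i$ for all $a\in\gA$ and $1\leq i\leq n$.
\end{lemma}
\begin{proof}
Let $x$ be a prime filter containing $a\sto^*b_i$. We must show that $a\sto b_i\in x$. Put
$I=\{j\mid\Box b_j\in x\}$ and $k=n-|I|$. If $i\in I$ we are done, as $\Box b_i\leq a\sto b_i$. So let $i\notin I$.
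Since $r_k\notin x$, we have $(r_k\wedge a)\sto b_i\in x$. The element $c=\bigwedge_{j\in I}\Box b_j$ is in $x$,
and $c\leq\Box c$ by Lemma~\ref{lem:deriv}. Moreover $c\wedge\Box b_i\leq r_k$. Therefore
\[
c\leq\Box c\leq(a\wedge\Box b_i)\sto(a\wedge\Box b_i\wedge c)\leq(a\wedge\Box b_i)\sto(r_k\wedge a).
\]
By transitivity $(a\wedge\Box b_i)\sto b_i\in x$, and $\awa$ gives $a\sto b_i\in x$.
\end{proof}

\begin{lemma}\label{lem:preserve}
The algebra $\gA^*$ is flat and validates $\awa$. It also validates each of $\astr,\apa,\adi,\ama$ that is
valid in $\gA$.
\end{lemma}
\begin{proof}
For fixed $r$ we have $(r\wedge a)\sto b=(r\wedge a)\sto(r\wedge b)$. So this operation of $a$ and $b$ satisfies
the three laws of flat algebras, and it satisfies $\adi$ if $\sto$ does. By distributivity, these laws survive
taking the join with a constant, and they clearly survive taking meets of operations. Thus $\gA^*$ is flat and
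inherits $\adi$. Using $\Box b\leq\Box^*b$, and then $\awa$ in each conjunct, we obtain
\[
(a\wedge\Box^*b)\sto^*b\;\leq\;(a\wedge\Box b)\sto^*b\;\leq\;a\sto^*b .
\]

If $\astr$ holds, then $a\leq\Box a\leq\Box^*a$. For $\apa$, observe that the elements $c$ with $c\leq\Box c$ form
a bounded sublattice. If $\apa$ holds, it contains all values of $\sto$, hence all $r_k$, hence all values of
$\sto^*$. So $a\sto^*b\leq\Box(a\sto^*b)\leq\Box^*(a\sto^*b)$.

Suppose that $\ama$ holds. Let $M$ be the set of $c$ such that $a\sto b\leq(c\to a)\sto(c\to b)$ for all $a,b$.
It contains $\bot$, $\top$ and all boxed elements. It is a sublattice, because
$(c\wedge d)\to a=c\to(d\to a)$ and $(c\vee d)\to a=(c\to a)\wedge(d\to a)$. In particular $r_k\in M$, which gives
\[
r_k\sto d\leq\Box(r_k\to d)\leq r_k\sto d .
\]
It follows that $\Box^*d=\bigwedge_k(r_k\vee\Box(r_k\to d))$ is in $M$. Now for $c\in M$ we have
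\[
(r_k\wedge a)\sto b\;\leq\;(c\to(r_k\wedge a))\sto(c\to b)\;\leq\;(r_k\wedge(c\to a))\sto(c\to b).
\]
Hence $a\sto^*b\leq(c\to a)\sto^*(c\to b)$, and taking $c=\Box^*d$ proves $\ama$ for $\gA^*$.
\end{proof}

The axiom $\ama$ contains nested intuitionistic implications. The following observation keeps them under control.

\begin{lemma}\label{lem:heyting}
Let $e_1,\dots,e_m$ be elements of a Heyting algebra. Then the closure $K$ of any finite set under $\wedge$, $\vee$
and the maps $a\mapsto e_i\to a$ is finite.
\end{lemma}
\begin{proof}
We use induction on $m$, for all Heyting algebras at once. Finitely generated distributive lattices are finite,
which settles $m=0$. Let $m>0$ and fix $i$. The map $g(a)=e_i\wedge a$ is a homomorphism onto the Heyting algebra
${\downarrow}e_i$, and $g(e_i\to a)=g(a)$. So $g[K]$ is generated in ${\downarrow}e_i$ from a finite set by
$\wedge$, $\vee$ and implication from the $m-1$ elements $g(e_j)$ with $j\neq i$. By induction it is finite. As
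$e_i\to a=e_i\to g(a)$, the $i$-th map takes finitely many values on $K$. This holds for every $i$, so $K$ is
finitely generated as a lattice.
\end{proof}

\begin{lemma}\label{lem:locfin}
The closure $D$ of $\{\bot,\top,b_1,\dots,b_n\}$ under $\wedge$, $\vee$, $\sto^*$ and
$(a,b)\mapsto\Box^*a\to b$ is finite.
\end{lemma}
\begin{proof}
Let $g_k(a)=r_k\wedge a$, a homomorphism onto the Heyting algebra ${\downarrow}r_k$. We prove by induction on $k$
that $g_k[D]$ is finite. The case $k=0$ is trivial, and the case $k=n+1$ is the lemma. Since $r_{k+1}\leq r_j$ for
$j>k$, we have
\[
g_{k+1}(a\sto^*b)=r_{k+1}\wedge\bigwedge_{j\leq k}\big(r_j\vee((r_j\wedge a)\sto(r_j\wedge b))\big).
\]
This depends only on $g_k(a)$ and $g_k(b)$. So if $g_k[D]$ is finite, then so is
$E=\{g_{k+1}(a\sto^*b)\mid a,b\in D\}$. The set $g_{k+1}[D]$ is contained in the closure, in
${\downarrow}r_{k+1}$, of $E\cup g_{k+1}[\{\bot,\top,b_1,\dots,b_n\}]$ under $\wedge$, $\vee$ and implication from
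members of $E$. This closure is finite by Lemma~\ref{lem:heyting}.
\end{proof}

\begin{theorem}\label{thm:wa}
Let $\Ax\subseteq\{\astr,\apa,\adi,\ama\}$. Then $\Lambda=\hlcf\oplus\awa\oplus\Ax$ has the fmp.
\end{theorem}
\begin{proof}
Let $\phi\notin\Lambda$ be refuted by a valuation in a $\Lambda$-algebra $\gA$. Let $b_1,\dots,b_n$ be the values of
its subformulas, and form $\gA^*$ and $D$ as above. Following McKinsey and Tarski \cite{MT46}, we view the finite
bounded sublattice $D$ as a Heyting algebra, in which $a\to_Db$ is the largest element of $D$ below $a\to b$. Thus
$a\to_Db=a\to b$ whenever the latter is in $D$.

Equip $D$ with $\sto^*$. The laws of flat algebras and the axioms $\awa$, $p\to\Box p$, $\apa$, $\adi$ and $\ama$ all
amount to inequalities between terms built from the constants and the four operations in Lemma~\ref{lem:locfin}.
These are computed in $D$ as in $\gA^*$. So $D$ is a $\Lambda$-algebra by Lemma~\ref{lem:preserve}. By induction,
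using Lemma~\ref{lem:agree}, each subformula of $\phi$ has the same value in $D$ as in $\gA$. Hence $D$ refutes
$\phi$, and Proposition~\ref{prop:finite} applies.
\end{proof}

A finitely axiomatised logic with the fmp is decidable, so we obtain:

\begin{corollary}\label{cor:prel}
The logics \lna{iGW^\flat_a} and \lna{iPreL^\flat} are complete for their finite upward-flat frames, and
\lna{iGW^\sharp_a} and \lna{iPreL^\sharp} are complete for their finite sharp frames. All four are decidable.
\end{corollary}

\section{Extension stability and a subframe theorem}\label{sec:sub}

After recalling extension stability in Section~\ref{sec:rel}, we prove the subframe theorem in
Section~\ref{sec:select}. Section~\ref{sec:cons} draws consequences, and Section~\ref{sec:limits} examines the
hypotheses.

\subsection{Relativisation}\label{sec:rel}

Let $e$ be a letter not occurring in $\phi$. The formula $\phi^{\lceil e\rceil}$ is obtained by recursively replacing
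each $\psi\sto\chi$ in $\phi$ by $(e\to\psi)\sto(e\to\chi)$. Following Litak and Visser \cite{LV24}, we call $\Lambda$
\emph{extension stable} if $\phi\in\Lambda$ implies $e\to\phi^{\lceil e\rceil}\in\Lambda$.

We use the algebraic form of this notion (cf.\ \cite[\S\,6]{GL26}). For $s$ in a flat algebra $\gA$, put
\[
a\sto_sb:=(s\to a)\sto(s\to b).
\]
Let $\gA_s$ be the Heyting algebra ${\downarrow}s$ with strict implication $s\wedge(a\sto_sb)$. This is again a flat
algebra. If $v$ is a valuation in $\gA$ with $v(e)=s$, then by induction the value of $\phi$ in $\gA_s$ under
$p\mapsto s\wedge v(p)$ is $s\wedge v(\phi^{\lceil e\rceil})$. Hence $\Lambda$ is extension stable if and only if the
class of $\Lambda$-algebras is closed under $\gA\mapsto\gA_s$. In particular, it suffices to check the axioms.

\begin{lemma}\label{lem:stable}
Each axiom in Table~\ref{tab:ax} other than $\adi$ is inherited by $\gA_s$ from $\gA$. If $\gA$ validates $\aem$, then
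$\adi$ is inherited too.
\end{lemma}
\begin{proof}
We must show that the axiom, read with $\sto_s$ for $\sto$, has value at least $s$. Write $\bar a=s\to a$, so that
$\Box a$ is read as $\Box\bar a$. There is nothing to do for $\aem$. For the others, apply the axiom in $\gA$ to
$\bar a,\bar b,\bar c$ and use:
\begin{itemize}
\item $s\wedge\bar a\leq a$ for $\atb$, and $a\to b\leq\bar a\to\bar b$ for $\astr$;
\item $d\leq\bar d$ for $\afour$ and $\apa$, and $\bar a\wedge d\leq\overline{a\wedge d}$ for $\awa$;
\item $\overline{d\to a}=d\to\bar a$ for $\ala$ and $\ama$;
\item the Boolean law $\overline{a\vee b}=\bar a\vee\bar b$ for $\adi$. \qedhere
\end{itemize}
\end{proof}

\subsection{Selecting a definable subframe}\label{sec:select}

Let $\Lambda$ be a consistent logic containing $\aem$ and $\afour$, and let $\X=(X,=,N)$ be its canonical system for
$\Sigma_0=\Lang$. By Lemma~\ref{lem:truth}, the \emph{definable} sets $|\psi|$ form a subalgebra $\gA$ of $\X^+$,
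and $\gA$ is a $\Lambda$-algebra. It is closed under $\Diamond a:=\{x\mid S[x]\cap a\neq\emptyset\}$. Put
$S^+[x]:=S[x]\cup\{x\}$. By Lemma~\ref{lem:canon},
\begin{equation}\label{eq:closed}
y\in U\in N(x)\quad\text{implies}\quad S^+[y]\subseteq U .
\end{equation}
In particular, $S$ is transitive. Note also that $x\in a\sto_sb$ if and only if, for all $U\in N(x)$,
$U\cap s\subseteq a$ implies $U\cap s\subseteq b$.

Fix a finite partition $T$ of $X$ into nonempty definable sets, and write $t_x$ for the block containing $x$. We look
for a definable $s$ that is large enough to represent all blocks, but small enough for the blocks to generate a finite
subalgebra of $\gA_s$. This plan comes from the unimodal case \cite{Fin85,Zak96}, for which an algebraic treatment is
given in \cite{BGJ11}. The additional difficulty here is that the family $N(x)$ is not determined by $S$, and need not
shrink along $S$.

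\begin{definition}
A definable set $s$ \emph{covers} $x\in X$ if $S^+[x]\cap t_x\cap s\neq\emptyset$. It is \emph{tame} if there is a finite
Boolean algebra $C$ of definable subsets of $s$, with top element $s$, which contains $t\cap s$ for all $t\in T$ and
contains $s\cap(a\sto_sb)$ for all $a,b\in C$.
\end{definition}

\begin{lemma}\label{lem:select}
Some tame set covers every point of $X$.
\end{lemma}
\begin{proof}
Let $T(x)$ be the set of blocks meeting $S^+[x]$, and let $Z_k$ be the set of $x$ for which $T(x)$ has at most $k$
elements. Then $Z_k$ is definable and $S[Z_k]\subseteq Z_k$. Also $Z_0=\emptyset$, and $Z_k=X$ for large $k$. We show by
induction that some tame $s\subseteq Z_k$ covers every point of $Z_k$. For $k=0$ take $s=\emptyset$. Suppose that $s$ works
for $k$, with $C$ witnessing tameness.

\medskip\noindent\emph{Step 1: the uncovered points.}
Let $Y$ be the set of points of $Z_{k+1}$ not covered by $s$. It is definable and disjoint from $Z_k$. We claim that
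\begin{equation}\label{eq:return}
x\in Y\text{ and }y\in S^+[x]\cap Y\quad\text{imply}\quad S^+[y]\cap t_x\cap Y\neq\emptyset .
\end{equation}
Indeed, $T(y)\subseteq T(x)$ and both have $k+1$ elements, so there is $z\in S^+[y]\cap t_x$. This point lies in $Z_{k+1}$.
If $s$ covered $z$ it would cover $x$, so $z\in Y$.

\medskip\noindent\emph{Step 2: the selection.}
Let $P$ be the finite partition of $Y$ in which two points share a block iff they belong to the same sets from the list
\[
t\ \ (t\in T),\qquad\Diamond Y,\qquad\Diamond c\ \ (c\in C),\qquad
((s\to a)\setminus Y)\sto(s\to b)\ \ (a,b\in C).
\]
For $x\in Y$, let $P(x)$ be the set of blocks of $P$ meeting $S^+[x]$. Put
\[
Y^*=\{x\in Y\mid P(y)=P(x)\text{ for all }y\in S[x]\cap Y\},\qquad s'=s\cup Y^* .
\]
The sets $Y_Q=\{x\in Y\mid P(x)=Q\}$, for $Q\subseteq P$, are definable. Hence so is
$Y^*=\bigcup_Q(Y_Q\cap\Box(Y\to Y_Q))$. By transitivity, $S[Y^*]\cap Y\subseteq Y^*$.

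Given $x\in Y$, choose $y\in S^+[x]\cap Y$ with $P(y)$ minimal. Then $y\in Y^*$, so the point provided by
\eqref{eq:return} is in $Y^*$ as well. Thus $s'\subseteq Z_{k+1}$ covers every point of $Z_{k+1}$.

For $x,x'\in Y^*$, write $x\sim x'$ if they share a block of $P$ and $P(x)=P(x')$. There are finitely many $\sim$-classes,
and they are definable. Let $C'$ be the Boolean algebra of subsets of $s'$ whose atoms are the atoms of $C$ and the
$\sim$-classes. It contains $t\cap s'$ for all $t\in T$.

\medskip\noindent\emph{Step 3: neighbourhoods that meet $Y$.}
Let $x\sim x'$, and suppose that $U\in N(x)$ and $U'\in N(x')$ both meet $Y$. We claim that they meet the same atoms of
$C'$. By symmetry, it suffices to show that $U'$ meets each atom $c$ that $U$ meets. Pick $y'\in U'\cap Y$. Then
$P(y')=P(x')=P(x)$, and $S^+[y']\subseteq U'$ by \eqref{eq:closed}. So $U'$ meets every block in $P(x)$.

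Suppose that $c$ is an atom of $C$. Choose $z\in U'$ in the same block of $P$ as $x$. From $x\in\Diamond c$ we get
$z\in\Diamond c$. As $S[z]\subseteq U'$, it follows that $U'$ meets $c$.

Suppose that $c$ is a $\sim$-class, and let $u\in U\cap c$. Then $P(u)=P(x)$, and the block of $u$ is in $P(x)$. Choose
$z\in U'$ in that block. As $z\in S[x']\cap Y$, we have $z\in Y^*$ and $P(z)=P(x')=P(u)$. So $z\in U'\cap c$.

\medskip\noindent\emph{Step 4: tameness.}
Let $a,b\in C'$ and $d=a\sto_{s'}b$. We show that $s'\cap d\in C'$. The neighbourhoods of points of $s$ lie in $Z_k$, so they
miss $Y^*$. Therefore $s\cap d=s\cap((a\cap s)\sto_s(b\cap s))$, which is in $C$.

It remains to show that $Y^*\cap d$ is a union of $\sim$-classes. Let $x\sim x'$ and $x\notin d$. Take $U\in N(x)$ such that
$U\cap s'$ is contained in $a$ but not in $b$. We find $U'\in N(x')$ with the same property.

If $U$ misses $Y$, it witnesses that $x\notin((s\to a)\setminus Y)\sto(s\to b)$. This set is on the list defining $P$, since
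replacing $a,b$ by $a\cap s,b\cap s$ does not change it. So $x'$ is not in it either, and any witness $U'\in N(x')$ is as
required. If $U$ meets $Y$, then $x\in\Diamond Y$. Hence $x'\in\Diamond Y$, that is, some $U'\in N(x')$ meets $Y$. By Step~3,
this $U'$ is as required.
\end{proof}

\begin{theorem}\label{thm:fine}
Every extension stable logic containing $\aem$ and $\afour$ has the fmp. If it is finitely axiomatisable, it is decidable.
\end{theorem}
\begin{proof}
Let $\Lambda$ be such a logic and $\phi\notin\Lambda$. Let $T$ be the partition of $X$ generated by the sets $|\psi|$, where
$\psi$ ranges over the subformulas of $\phi$. Take $s$ as in Lemma~\ref{lem:select}, with $C$ witnessing tameness. Then $C$
is a finite subalgebra of $\gA_s$, so it is a $\Lambda$-algebra by extension stability.

Since $s$ covers all points, \eqref{eq:closed} shows that $U$ and $U\cap s$ meet the same blocks of $T$, for every
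neighbourhood $U$. Hence $a\sto_sb=a\sto b$ whenever $a$ and $b$ are unions of blocks. By induction, each subformula $\psi$
of $\phi$ has value $s\cap|\psi|$ in $C$ under the valuation $p\mapsto s\cap|p|$. Some block is disjoint from $|\phi|$, and
$s$ meets every block. So $C$ refutes $\phi$, and Proposition~\ref{prop:finite} applies.
\end{proof}

\begin{remark}
To recover Fine's theorem, let $L\supseteq\lna{K4}$ be a subframe logic, that is, a normal logic whose algebras are closed
under relativisation. Let $\Lambda$ consist of the formulas which land in $L$ when each $\psi\sto\chi$ is read as
$\Box\psi\to\Box\chi$. This is an extension stable logic containing $\aem$ and $\afour$, and its $\Box$-fragment is $L$. So
$L$ is complete for the $\Box$-reducts of the finite $\Lambda$-algebras.
\end{remark}

\subsection{Consequences}\label{sec:cons}

We can now assemble our results on the axioms of Table~\ref{tab:ax}.

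\begin{theorem}\label{thm:all}
Let $\Ax$ be any set of axioms from Table~\ref{tab:ax} such that, if $\ama\in\Ax$, then also $\ala\in\Ax$ or $\awa\in\Ax$.
Then $\Lambda=\hlcf\oplus\Ax$ has the fmp and is decidable.
\end{theorem}
\begin{proof}
We may assume that $\Lambda$ is consistent. If it contains both $\aem$ and $\afour$, use Lemma~\ref{lem:stable} and
Theorem~\ref{thm:fine}. Suppose that it does not. If $\ala,\awa\notin\Ax$, use Theorem~\ref{thm:canon}.

Otherwise $\ala,\afour\in\Lambda$, so $\aem\notin\Lambda$. Also $\atb\notin\Lambda$, by L\"ob's rule and consistency. If $\Ax$
contains one of $\awa,\astr,\apa,\ama$, then Lemma~\ref{lem:deriv} gives
$\Lambda=\hlcf\oplus\awa\oplus(\Ax\cap\{\astr,\apa,\adi,\ama\})$, and Theorem~\ref{thm:wa} applies. If not, $\Lambda$ is one of
the two logics in Proposition~\ref{prop:la}.
\end{proof}

Next we turn to interpretability logics, for which we refer to \cite{JMMV}. Under
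$\phi\rhd\psi:=\neg\psi\sto\neg\phi$, the basic logic \lna{IL} is a notational variant of
$\hlcf\oplus\aem\oplus\ala$ (cf.\ \cite{LV18}). The logic \lna{ILWR} extends it with
\[
\lna{W}:\ (p\rhd q)\to(p\rhd(q\wedge\Box\neg p)),\qquad
\lna{R}:\ (p\rhd q)\to(\neg(p\rhd\neg r)\rhd(q\wedge\Box r)).
\]

\begin{corollary}\label{cor:il}
Every extension stable logic containing \lna{IL} is complete for its finite generalised Veltman frames. In particular, this
holds for \lna{ILWR}, which is therefore decidable.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:fine} and Proposition~\ref{prop:finite}, such a logic is complete for its algebras of the form $\X^+$ with
$\X$ finite. In such an algebra, $x\in a\rhd b$ iff every $U\in N(x)$ that meets $a$ also meets $b$. Take $S$ as the
accessibility relation. It is transitive and conversely well-founded because $\Box$ satisfies the axioms of \lna{GL}. For
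$y\in S[x]$ and $V\subseteq S[x]$, put $y\,S_x\,V$ iff every $U\in N(x)$ containing $y$ meets $V$.

Such a $V$ is nonempty, and $S_x$ is evidently quasi-reflexive, quasi-transitive and monotone. If $y\in S[x]$ and $z\in S[y]$,
then $y\,S_x\,\{z\}$, because $\afour$ gives $U\subseteq\Box U$ for all $U\in N(x)$. So we have a generalised Veltman frame.
Moreover, $x\in a\rhd b$ iff $y\,S_x\,(b\cap S[x])$ for all $y\in S[x]\cap a$. Hence this frame validates the same formulas as
$\X^+$.

Relativisation to $s$ turns $a\rhd b$ into $(s\wedge a)\rhd(s\wedge b)$ and $\Box c$ into $\Box(s\to c)$. The relativised forms
of \lna{W} and \lna{R} at $a,b,c$ follow from their instances at $s\wedge a$, $s\wedge b$, $s\to c$, as $\rhd$ is antitone in its
first argument. Together with Lemma~\ref{lem:stable}, this shows that \lna{ILWR} is extension stable.
\end{proof}

\subsection{Limits of the subframe theorem}\label{sec:limits}

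Both counterexamples below use systems containing $\Nat^\infty:=\Nat\cup\{\infty\}$ as a set of maximal points. Call an upset
$a$ \emph{regular} if either $a\cap\Nat$ is finite and $\infty\notin a$, or $a\cap\Nat$ is cofinite in $\Nat$ and $\infty\in a$.
Implication is computed pointwise on $\Nat^\infty$, so the regular upsets form a Heyting subalgebra.

\begin{proposition}\label{prop:noem}
Let $L$ be any intermediate logic other than classical logic. Then
\[
\Lambda=\hlcf\oplus L\oplus\ala\oplus\big(q\vee(q\to(\Box p\to p))\big)
\]
is extension stable and contains $\afour$, but is not complete for any class of flat frames.
\end{proposition}
\begin{proof}
Call the last axiom $\alpha$. It is inherited by $\gA_s$ for the same reason as $\atb$, and the formulas of $L$ do not contain
$\sto$. So $\Lambda$ is extension stable by Lemma~\ref{lem:stable}.

Suppose that a flat frame validates $\Lambda$ and has worlds $w\preceq v$ with $v\not\preceq w$. Let $a$ be the complement of
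${\downarrow}v$. Evaluating $\alpha$ at $w$ with $p\mapsto a$ and $q\mapsto{\uparrow}v$ gives $v\in\Box a\to a$. So
$v\notin\Box a$, which means that $\Box a\subseteq a$. This contradicts L\"ob's rule. Hence $\preceq$ is symmetric in every flat
frame for $\Lambda$, and all these frames validate $\aem$.

To see that $\aem\notin\Lambda$, let $X=\Nat^\infty\cup\{*\}$, with $*<\infty$ as the only strict inequality. Put
$N(n)=\{\{m\mid m<n\}\}$ for $n\in\Nat$, and $N(*)=N(\infty)=\{\Nat^\infty\}$. Then $a\sto b=\Box a\to\Box b$. For regular $a$, the
set $\Box a$ is $X$ if $\Nat\subseteq a$. Otherwise it is $\{0,\dots,n\}$, where $n$ is the least number outside $a$. So the
regular upsets form a flat algebra. The same description shows that $\Box(\Box a\to a)=\Box a$, so $\ala$ is valid.

This algebra validates $L$, since every intermediate logic other than classical logic is valid on chains with at most two points.
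The axiom $\alpha$ holds at all maximal points, and it holds at $*$ because $\infty\in S[\infty]$. But $\aem$ fails at $*$ under
$p\mapsto\Nat^\infty$.
\end{proof}

\begin{proposition}
The logic
\[
\Lambda=\hlcf\oplus\aem\oplus\big(\Box(\Box p\to p)\to\Box p\big)\oplus
\big((p\sto q)\to((p\vee\Box p)\sto(p\to q))\big)
\]
is extension stable and contains $\Box p\to\Box\Box p$, but lacks the fmp.
\end{proposition}
\begin{proof}
Call the last axiom $\gamma$. L\"ob's axiom yields $\Box p\to\Box\Box p$ as usual. In a Boolean algebra, the relativised forms of
L\"ob's axiom and of $\gamma$ at $a,b$ are their instances at $s\to a$ and $s\to b$. So $\Lambda$ is extension stable.

In a finite $\Lambda$-algebra the increasing sequence $\Box^k\bot$ stabilises, and by L\"ob's axiom it does so at $\top$. Put $a_0=a$
and $a_{k+1}=a_k\vee\Box a_k$, so that $a_k\geq a\vee\Box^k\bot$. Since $a_k\to(a\to b)=a\to b$, iterating $\gamma$ gives
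$a\sto b\leq a_k\sto(a\to b)$ for all $k\geq1$. Thus all finite $\Lambda$-algebras validate $(p\sto q)\to\Box(p\to q)$.

To refute this formula, order $X=\Nat^\infty\cup\{*,o\}$ discretely and put
\begin{align*}
N(o)&=\emptyset, & N(n)&=\{\{m\}\mid m<n\}\quad(n\in\Nat),\\
N(\infty)&=\{\{z\}\mid z\in\Nat^\infty\}, & N(*)&=N(\infty)\cup\{\{o,\infty\}\}.
\end{align*}
For regular $a$ and $b$, the set $(a\sto b)\cap\Nat^\infty$ is either $\Nat^\infty$ or a finite subset of $\Nat$. So the regular sets
form a flat algebra. If $S[x]\not\subseteq a$, then $S[x]\setminus a$ contains $o$ or the least number outside $a$. This point is in
$\Box a$, so L\"ob's axiom is valid.

For $\gamma$, let $x\in a\sto b$. Every singleton in $N(x)$ is contained in $a\to b$. Suppose that $x=*$ and
$\{o,\infty\}\subseteq a\cup\Box a$. Then $\infty\in a$ because $\infty\in S[\infty]$, and hence $\infty\in b$. If also $o\in a$, then
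$\{o,\infty\}\subseteq a$ and so $o\in b$. Thus $\{o,\infty\}\subseteq a\to b$, and $\gamma$ is valid. Finally, $*$ is in
$\{o\}\sto\emptyset$ but not in $\Box(\{o\}\to\emptyset)$.
\end{proof}

\section{Conclusions and future work}

Over $\aem$ and $\afour$, extension stability alone guarantees the fmp. Over the intuitionistic base it does not, yet finite flat frames
suffice for all the combinations of axioms in Theorem~\ref{thm:all}.

Several questions remain. We have not determined whether the logics with $\ama$ but without a L\"ob-style axiom have the fmp, except when
they contain $\aem$ and $\afour$. Corollary~\ref{cor:il} concerns generalised Veltman frames, and says nothing about completeness of
\lna{ILWR} for ordinary ones. The constructions in Sections~\ref{sec:wa} and~\ref{sec:select} give only non-elementary bounds on the size of
countermodels, so they do not settle the complexity of the logics. Lastly, Proposition~\ref{prop:noem} shows that an intuitionistic subframe
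theorem needs a further hypothesis, and it would be interesting to find a natural one.

\end{document}
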